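\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\slt}{\mathfrak{sl}_2}

\begin{document}

\title{Minimal generators for the tautological ring of the universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin used the $\slt$-action on the universal Jacobian $J$ over $\M_{g,1}$ to show that $\mathcal{R}(\M_{g,1})$ is generated by $\psi$ and $\kappa_1, \ldots, \kappa_{\lfloor g/3 \rfloor}$. We extend this to the whole tautological ring of $J$. It is minimally generated by $\psi$ and the classes $p_{i,j}$ with $i + 3j \leq 2g$, and this inequality describes exactly the bidegrees without relations. We deduce an optimal generation theorem for kappa classes twisted by arbitrary cycles. We also prove Yin's conjectural presentation of the ring in all Beauville levels $j < 2g/3$, with a formula for the dimensions.
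\end{abstract}
\maketitle

\section*{\bf Introduction}

\subsection*{\it Moduli side} --- Faber \cite{Fab99} predicted that the tautological ring of $\M_g$ is generated by $\kappa_1, \ldots, \kappa_{\lfloor g/3 \rfloor}$, with no relations up to codimension $\lfloor g/3 \rfloor$. Generation was proved by Morita \cite{Mor03} in cohomology and by Ionel \cite{Ion05} in the Chow ring. The absence of relations follows from homological stability \cite{Bol12}. Faber's Gorenstein conjecture, on the other hand, has recently been disproved by Pixton \cite{Pix26}.

\subsection*{\it Jacobian side} --- Building on work of Polishchuk \cite{Pol07b}, Yin \cite{Yin12}, \cite{Yin16} described the tautological ring $\T(J)$ of the universal Jacobian over $\M_{g,1}$. It is bigraded, and is generated by $\psi$ and about $g^2$ classes $p_{i,j}$. Its column $i = 0$ is $\mathcal{R}(\M_{g,1})$. Yin obtained the generation theorem for this column from relations forced by the $\slt$-action (\cite{Yin12}, Theorem~3.7). He conjectured that these are all the relations. For a single Jacobian only the classes with $i = j$ and $i = j + 2$ matter, and Polishchuk \cite{Pol05}, \cite{Pol07} bounded the generators in that case.

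\subsection*{\it Main results} --- The following statements hold for all $g \geq 2$, in any characteristic.

\smallskip
(i) The ring $\T(J)$ is generated by $\psi$ and the $p_{i,j}$ with $i + 3j \leq 2g$ ({\it cf.}~Theorem~\ref{generation}). None of these $g^2/12 + O(g)$ generators can be omitted ({\it cf.}~Theorem~\ref{free}).

\smallskip
(ii) The monomials in $\psi$ and the $p_{i,j}$ of a given bidegree $(i,j)$ are linearly independent if and only if $i + 3j \leq 2g$ ({\it cf.}~Theorem~\ref{free}).

\smallskip
(iii) For any family $p \colon C \to S$ of smooth pointed curves and any cycles $\alpha_s$ on $C$, the classes $p_*(K^{a+1}\alpha_1 \cdots \alpha_b)$ are generated by those with $3a + 2b \leq g$, together with classes coming from the marked point ({\it cf.}~Corollary~\ref{cycles}). This bound is optimal.

\smallskip
(iv) For $j < 2g/3$ and all $i$, Yin's relations are the only relations in bidegree $(i,j)$, even in cohomology. The dimensions are given by a closed formula ({\it cf.}~Theorem~\ref{complete}).

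\smallskip
The case $i = 0$ of (i), or $b = 0$ of (iii), is Yin's theorem. The independence in (ii) should be compared with known stable ranges. Ebert and Randal-Williams \cite{ERW12} computed the cohomology of the universal Jacobian in total degree up to about $2g/3$. Twisted stability holds for $i + 3j \leq 2g - 5$ for split coefficient systems of degree $i$ (\cite{HVW}, Theorem~B), and for $j$ up to about $g/4$ for all symplectic coefficients \cite{MPPRW}. What (ii) adds is the exact boundary. Statement (iv) crosses this boundary, into the region where relations occur.

Several ideas are borrowed. The sign argument in Lemma~\ref{sign} is Yin's. Detecting monomials on sums of surface bundles goes back to Miller \cite{Mil86} and Morita \cite{Mor87}. The pushing construction of Section~2 is a version of the nested bounding pair cycles of Church and Farb \cite{CF12}; see also \cite{Lin}. The $\slt$-module structure for a single Jacobian was studied by Moonen \cite{Moo09}, and Section~3 uses the classical Borel--Weil description of finite-dimensional quotients of induced modules.

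\subsection*{\it Notation and conventions} --- (i) Chow groups and cohomology have $\Q$-coefficients.

\smallskip
(ii) The base $S$ is a smooth connected variety over a field, or $\M_{g,1}$. We fix a smooth relative curve $p \colon C \to S$ of genus $g$ with a section $x_0$, and denote its Jacobian by $J$. We put $K = c_1(\Omega^1_{C/S})$, $\psi = x_0^*K$ and $\eta = K/2 + [x_0] + \psi/2$. The class $\xi \in \CH^1(C \times_S J)$ is the first Chern class of the universal line bundle trivialized along $x_0$.

\smallskip
(iii) In a bidegree $(i,j)$ we call $i$ the {\it column}, $j$ the {\it level}, and $(i + 3j)/2$ the {\it size}. The part of level $j$ of a bigraded space is denoted by a superscript $j$. The pair $(i,j)$ is {\it admissible} if $j \geq 0$, $0 \leq i \leq j + 2$ and $i + j$ is even.

\section{\bf The $\slt$-action and the generators}

\noindent We recall the description of $\T(J)$ due to Polishchuk and Yin, and use it to remove all generators of size greater than $g$.

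\subsection{} For $(i,j)$ admissible, put
\begin{equation} \label{defp}
p_{i,j} = \frac{1}{i!}\,{\rm pr}_{J,*}\big(\eta^m \xi^i\big) \in \CH^{(i+j)/2}(J), \qquad m = (j - i + 2)/2.
\end{equation}
By \cite{Yin12}, Lemma~1.6, these are the classes of {\it loc.\,cit.}, Section~2.2. (The sign convention for $\xi$ changes them by $(-1)^i$, which affects nothing below.) We have $p_{0,0} = g$, and $-p_{2,0}$ is the theta class.

Let $P$ be the polynomial ring on a variable $y$ of bidegree $(0,2)$ and variables $x_{i,j}$ of bidegree $(i,j)$, for admissible $(i,j) \neq (0,0)$. Set $x_{0,0} = g$, and $x_{i,j} = 0$ for pairs that are not admissible. Write $t = x_{2,0}$. Then $\slt$ acts on $P$: the element $e$ acts as multiplication by $t$, the element $h$ as $i - g$ on column $i$, and $f$ as
\[
F = \sum x_{i-2,j}\partial_{i,j} + \frac{1}{2}\sum \Big(y\,x_{i-1,j-1}x_{k-1,l-1} - \binom{i+k-2}{i-1}x_{i+k-2,j+l}\Big)\partial_{i,j}\partial_{k,l}.
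\]
Here $\partial_{i,j} = \partial/\partial x_{i,j}$. This action commutes with multiplication by $y$.

\subsection{\it Theorem {\rm (Polishchuk, Yin)}} \label{PY} --- {\it The Beauville decomposition is a bigrading of $\CH(J)$ with columns $0 \leq i \leq 2g$. There is an $\slt$-action on $\CH(J)$ in which $e$ is multiplication by $p_{2,0}$, $f$ is the Pontryagin product with an algebraic class, and $h$ is $i - g$ on column $i$. The ring homomorphism $P \to \CH(J)$ with $y \mapsto \psi$ and $x_{i,j} \mapsto p_{i,j}$ is bigraded and $\slt$-equivariant, with image $\T(J)$.}

\medskip
This is \cite{Yin12}, Proposition~1.5 and Theorem~2.3. It holds for all $g \geq 1$ \cite{Yin16}.

\subsection{} Let $B = \Q[x_{i,j} : j \geq 1]$, so that $P/yP = B[t]$. Modulo $y$, the operator $F$ preserves $B$ and acts on it by
\[
F_0 = \sum x_{i-2,j}\partial_{i,j} - \frac{1}{2}\sum \binom{i+k-2}{i-1}x_{i+k-2,j+l}\,\partial_{i,j}\partial_{k,l},
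\]
which does not depend on $g$. For $v \in B$ in column $c$ we have
\begin{equation} \label{induced}
F(t^r v) \equiv t^r F_0(v) + r(g - c - r + 1)\,t^{r-1}v \pmod{y}.
\end{equation}

\subsection{\it Lemma} \label{sign} --- {\it Let $j \geq 1$ and $0 \leq i \leq 3j$, with $i + j$ even, and put $\nu = (3j - i)/2$. Then $F_0^{\nu}(x_{3,1}^j) \neq 0$. If $(i,j)$ is admissible, then $x_{i,j}$ occurs in it with non-zero coefficient.}

\begin{proof}
After changing the sign of every variable, all coefficients of $F_0$ are non-negative, so no cancellation occurs. A monomial in column at least $2$ has either a factor in column at least $2$ or two factors in column $1$. Hence $F_0$ does not kill it, which gives the first claim. For the second, merge the factors one at a time by $x_{r+2,r}\,x_{3,1} \mapsto x_{r+3,r+1}$. This reaches $x_{j+2,j}$ in $j - 1$ steps. The first-order part of $F_0$ then reaches $x_{i,j}$ in $(j + 2 - i)/2$ further steps, for a total of $\nu$.
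\end{proof}

\subsection{\it Theorem} \label{generation} --- {\it For every $S$, the ring $\T(J)$ is generated by $\psi$ and the $p_{i,j}$ with $i + 3j \leq 2g$. If $i, j \geq 0$ have the same parity and $i + 3j > 2g$, then $P_{(i,j)} \to \T_{(i,j)}(J)$ is not injective.}

\begin{proof}
Each level of $\T(J)$ is a finite-dimensional representation of $\slt$. In such a representation, a vector $v$ of weight $\mu$ satisfies
\[
f^{\nu}v \in \operatorname{Im}(e) \quad \text{for } 0 \leq \nu < \mu.
\]
Indeed, $v$ lies in a sum of irreducible summands of highest weight at least $\mu$, and $\mu - 2\nu > -\mu$ is not the lowest weight of any of them.

Let $i + 3j > 2g$, and suppose first that $i \leq 3j$. Take $v = p_{3,1}^j$, $\mu = 3j - g$ and $\nu = (3j - i)/2$. The inequality $\nu < \mu$ is equivalent to $i + 3j > 2g$. We obtain a relation in bidegree $(i,j)$ of the form
\[
F_0^{\nu}(x_{3,1}^j) + t\beta + y\beta', \qquad \beta, \beta' \in P.
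\]
By Lemma~\ref{sign} it is non-zero. If $(i,j)$ is admissible, it expresses $p_{i,j}$ as a polynomial in $\psi$ and generators of smaller codimension. Every admissible pair with $i + 3j > 2g$ has $j \geq 1$ and $i \leq 3j$, so the first statement follows by induction on the codimension.

Suppose now that $i > 3j$. Then $i > g$, so $\T_{(i,j)}(J)$ lies in the image of $e^{i-g}$. Thus $t^{(i-3j)/2}x_{3,1}^j - t^{i-g}\beta$ is a relation for some $\beta$. It is non-zero because $i - g > (i - 3j)/2$.
\end{proof}

For cycles $\alpha_1, \ldots, \alpha_r \in \CH(C)$, an integer $a \geq -1$ and a monomial $\mathbf{m}$ of degree $b$ in the $\alpha_s$, put $\kappa_a(\mathbf{m}) = p_*(K^{a+1}\mathbf{m})$. We call $3a + 2b$ its size.

\subsection{\it Corollary} \label{cycles} --- {\it The subalgebra of $\CH(S)$ generated by $\psi$, the $x_0^*\alpha_s$ and all $\kappa_a(\mathbf{m})$ is already generated by $\psi$, the $x_0^*\alpha_s$ and the $\kappa_a(\mathbf{m})$ with $3a + 2b \leq g$.}

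\begin{proof}
Put $\alpha^{\circ} = \alpha - p^*x_0^*\alpha - ([x_0] + \psi)\,p^*p_*\alpha$, and
\[
q_a(\alpha_{s_1} \cdots \alpha_{s_b}) = p_*\big(\eta^{a+1}\alpha_{s_1}^{\circ} \cdots \alpha_{s_b}^{\circ}\big).
\]
Expanding, we see that $q_a(\mathbf{m}) - 2^{-a-1}\kappa_a(\mathbf{m})$ is a polynomial in $\psi$, the $x_0^*\alpha_s$, the $p_*\alpha_s$ and classes $\kappa_{a'}(\mathbf{m}')$ of smaller size. The classes $p_*\alpha_s$ have size $-1$. So it suffices to write each $q_a(\mathbf{m})$ of size greater than $g$ as a polynomial in $\psi$ and such classes of size at most $g$. After relabelling, with repetitions allowed, assume $\mathbf{m} = \alpha_1 \cdots \alpha_b$.

The pair $(b, 2a + b)$ has size $3a + 2b$. By Theorem~\ref{generation}, the class $p_{b,2a+b}$ is a bihomogeneous polynomial in $\psi$ and generators of size at most $g$. Pull this identity back along the map from the fibre power $C^b$ to $J$ given by
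\[
(z_1, \ldots, z_b) \mapsto \cO\Big(\sum n_s(z_s - x_0)\Big), \qquad n_s \in \mathbb{Z}.
\]
The class $\xi$ becomes $\sum n_s\xi_s$, where $\xi_s$ is the class $\Delta - [x_0] \times 1 - 1 \times [x_0] - \psi$ on the product of $C$ with the $s$-th factor. As a correspondence, this class sends $\alpha$ to $\alpha^{\circ}$.

Now take the coefficient of $n_1 \cdots n_b$, multiply by $\prod {\rm pr}_s^*\alpha_s$, and push forward to $S$. By (\ref{defp}) and the projection formula, the left-hand side becomes $q_a(\mathbf{m})$. Each monomial on the right becomes a sum over the ways of distributing $\alpha_1, \ldots, \alpha_b$ among its factors, and a factor $p_{i,j}$ becomes a class $q_{(j-i)/2}(\mathbf{m}')$ of the same size.
\end{proof}

For instance, the $\alpha_s$ may be the Chern classes of a vector bundle of any rank, or pull-backs along a map from $C$ to any smooth variety.

\section{\bf Families of surfaces and the absence of relations}

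\noindent From now on $S = \M_{g,1}$. We detect tautological classes on explicit bundles of topological surfaces.

\subsection{} \label{reduction} Let $I \subset P$ be the kernel of $P \to H^*(J)$ over $\mathbb{C}$. It is bigraded. It is also $\slt$-stable, because the cycle class map is compatible with both products.

Every relation in $\CH(J)$, over any field, lies in $I$. To see this, use the proper surjection $\M_{g,g+1}^{\rm rt} \to J$ given by the sum of the Abel--Jacobi maps. It induces an injection on cohomology. Its source is the complement of a relative normal crossings divisor in a smooth proper stack over $\mathbb{Z}$. Specialization therefore identifies the $\ell$-adic cohomology of its geometric fibres, compatibly with the classes (\ref{defp}). So for lower bounds we may work in cohomology over $\mathbb{C}$.

\subsection{} A {\it family} of genus $n$ is a smooth bundle $\pi \colon E \to X$ of closed oriented surfaces of genus $n$ over a manifold, with a marked section $\sigma$ and a class $\xi \in H^2(E, \mathbb{Z})$. We require that $\xi$ has degree $0$ on the fibres and that $\sigma^*\xi = 0$. Taking for $K$ the Euler class of the vertical cotangent bundle, we obtain classes $\psi$ and $p_{i,j}$ in $H^*(X)$ as before.

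Choose fibrewise complex structures, and fibrewise flat unitary connections on the line bundle with class $\xi$. This gives a map from $X$ to the universal Jacobian which pulls back $\psi$ and the $p_{i,j}$. In particular $I$ vanishes on every family of genus $g$.

A section is {\it framed} if the vertical tangent bundle is trivialized along it. A family is framed if its marked section is. Framed families of genus $n \geq 1$ map to the universal Jacobian $J_n^{\rm fr}$ over the space of curves with a non-zero tangent vector, which itself carries a framed family.

Let $(E, \sigma, \xi)$ be a framed family over $X$. Let $(Y, \sigma_0, \zeta)$ be a family over $X$ with a further framed section $\sigma_1$ disjoint from $\sigma_0$, and put $\tau = \sigma_1^*\zeta$. Form the fibrewise connected sum $E'$ along $\sigma$ and $\sigma_1$, marked by $\sigma_0$. Collapsing the neck maps $E'$ to the wedge $E \cup_X Y$. We equip $E'$ with the pull-back of a class which restricts to $\xi + \tau$ on $E$ and to $\zeta$ on $Y$.

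\subsection{\it Lemma} \label{glue} --- {\it If $\sigma_0$ is framed, then}
\[
p_{i,j}(E') = p_{i,j}(Y) + \sum_{s \geq 0} \frac{\tau^s}{s!}\,p_{i-s,j-s}(E).
\]

\begin{proof}
The vertical cotangent bundle of $E'$ is trivialized on the neck by $dz/z$. So $K$ comes from a class on the wedge with restrictions $K_E + [\sigma]$ and $K_Y + [\sigma_1]$. Hence $\eta$ comes from a class with restrictions $\eta_E - [\sigma]/2$ and $\eta_Y + [\sigma_1]/2$. Integration along the fibres of $E'$ is the sum of the integrations along $E$ and $Y$.

The framings give $[\sigma]^2 = [\sigma]\eta_E = 0$ and $[\sigma_1]^2 = [\sigma_1]\eta_Y = 0$. Thus the corrections $-[\sigma]/2$ and $[\sigma_1]/2$ contribute to (\ref{defp}) only for $m = 1$. Their contributions are then $\mp\tau^i/(2 \cdot i!)$, which cancel. Expanding $(\xi + \tau)^i$ gives the formula.
\end{proof}

We use two special cases.

{\it Sum.} If $Y$ is framed, take for $\sigma_1$ a parallel copy of $\sigma_0$. Then $\tau = 0$, so the genera and the classes $p_{i,j}$ add. In particular, adding constant tori raises the genus without changing the other classes.

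{\it Push.} Let $Y$ be the trivial torus bundle over a torus $T^2$, with coordinates $(v_1, v_2)$ on the fibre and $(r_1, r_2)$ on the base, all modulo $1$. Put $\sigma_0 = (0,0)$, $\sigma_1 = (r_1, 1/2)$ and $\zeta = dr_2 \wedge dv_1$. Then $\tau$ generates $H^2(T^2)$. Since $\eta_Y = [\sigma_0]$ and $\zeta^2 = 0$, we have $p_{i,j}(Y) = 0$ for $(i,j) \neq (0,0)$. Gluing over $X \times T^2$ raises the genus by one and gives
\[
p_{i,j}(E') = p_{i,j}(E) + \tau\,p_{i-1,j-1}(E) \qquad \text{for } (i,j) \neq (0,0).
\]
Thus $p_{2,0}$ is unchanged, and $p_{i-1,j-1}(E) \neq 0$ implies $p_{i,j}(E') \neq 0$.

\subsection{\it Proposition} \label{detect} --- {\it Let $(i,j)$ be admissible with $j \geq 1$. There is a framed family with $p_{2,0} = 0$ and $p_{i,j} \neq 0$ in every genus at least}
\[
\gamma(i,j) = \begin{cases} (3j - i)/2 & \text{if } i < j, \\ j + 1 & \text{if } i = j, \\ j + 2 & \text{if } i = j + 2. \end{cases}
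\]

\begin{proof}
Let $i < j$ and $a = (j - i)/2$. The class $\kappa_a$ is stably non-zero \cite{Mil86}, \cite{Mor87}. For mapping class groups of surfaces with one boundary component, stabilization from genus $n$ is surjective on $H_d$ for $d \leq 2n/3$ (\cite{Bol12}; \cite{HVW}, Theorem~A). So there is a framed family of genus $3a$ with $\xi = 0$ and $p_{0,2a} = 2^{-a-1}\kappa_a \neq 0$. Push it $i$ times.

For $i = j$, push the constant torus, which has $p_{0,0} = 1$, exactly $j$ times.

For $i = j + 2$, let $E_{\pm}$ be the trivial torus bundle over $T^2$ with $\xi = dv_1 \wedge dr_1 \pm dv_2 \wedge dr_2$. The classes $p_{2,0}(E_{\pm})$ are opposite generators of $H^2(T^2)$, and all $p_{i,j}(E_{\pm})$ of positive level vanish. Push $E_+$ exactly $j$ times, and then add the pull-back of $E_-$ from the original base.
\end{proof}

\subsection{\it Lemma} \label{psi} --- {\it For $r \geq 1$ there is a family of genus $3r$ with $\psi^r \neq 0$, with $\xi = 0$, and with a framed section disjoint from the marked one.}

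\begin{proof}
Since $\gamma(1, 2r - 1) \leq 3r$, there is a framed family $(E, \sigma, \xi)$ of genus $3r$ with $\eta^r\xi \neq 0$. The class $\xi$ is represented by a form vanishing near $\sigma$. Therefore $\eta^r$ is non-zero on the complement $X'$ of $\sigma$ in $E$, where $\eta = K/2$. Pull $E$ back to $X'$, mark the diagonal section, and replace $\xi$ by $0$. Then $\psi = K|_{X'}$, and $\sigma$ gives the framed section.
\end{proof}

\subsection{} \label{dual} Give $B[t]$ the coproduct in which the variables are primitive. The graded dual of $B$ is a polynomial ring $A = \Q[u_{i,j} : j \geq 1]$, where $u_{i,j}$ acts as $\partial_{i,j}$ at the origin. We identify the graded dual of $B[t]$ with the ring $A[z]$, by sending a functional $\varphi$ to $v \mapsto \varphi(\exp(zt)v)$. Here $u_{i,j}$ has bidegree $(i,j)$ and $z$ has bidegree $(2,0)$.

A homology class on the base of a framed family defines a functional on $B[t]$. Let $G_n \subset A[z]$ be the span of those coming from genus $n$, and put $G_0 = \Q$. Sums of families over product bases, together with the constant torus and $E_+$, show that
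\begin{equation} \label{mult}
G_n G_{n'} \subset G_{n+n'}, \qquad 1, z \in G_1.
\end{equation}
For $n \geq 1$, the space $G_n$ is the dual of the image of $B[t]$ in $H^*(J_n^{\rm fr})$. So it is bigraded, and stable under the transpose of the $\slt$-action in genus $n$.

To account for $\psi$, define
\[
I_r = \{\beta \bmod y : y^r\beta \in I\} \subset B[t], \qquad W_r = I_r^{\perp} \subset A[z].
\]
These spaces are bigraded, and stable under the $\slt$-action in genus $g$ and its transpose respectively. The $y$-adic filtration of $P/I$ has graded pieces $B[t]/I_r$, so
\begin{equation} \label{count}
\dim (P/I)^j = \sum_{0 \leq r \leq j/2} \dim W_r^{j-2r}.
\end{equation}

\subsection{\it Lemma} \label{contain} --- {\it If $3r \leq g$, then $G_{g-3r} \subset W_r$.}

\begin{proof}
The case $r = 0$ is clear. Otherwise take a family over a connected base $X'$ as in Lemma~\ref{psi}, and $w \in H_{2r}(X')$ with $\langle \psi^r, w \rangle = 1$. If $3r = g$, evaluation on $w$ shows that $1 \in W_r$.

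If $3r < g$, let $E \to X$ be a framed family of genus $g - 3r$ and let $v \in H_*(X)$. Glue the two families over $X' \times X$. The class $\psi$ is pulled back from $X'$. Over $\{{\rm pt}\} \times X$, Lemma~\ref{glue} shows that the generators restrict to those of $E$. By the K\"unneth formula,
\[
\langle y^r\beta, w \times v \rangle = \langle \beta \bmod y, v \rangle \qquad \text{for all } \beta \in P.
\]
The left-hand side vanishes when $y^r\beta \in I$.
\end{proof}

\subsection{\it Theorem} \label{free} --- {\it Let $S = \M_{g,1}$, and let $i, j \geq 0$ have the same parity. The map $P_{(i,j)} \to \T_{(i,j)}(J)$ is injective if and only if $i + 3j \leq 2g$. The generating set of Theorem~\ref{generation} is minimal.}

\begin{proof}
Let $(i,j)$ be admissible with $j \geq 1$, of size $s$. Then $\gamma(i,j) \leq s$. By Proposition~\ref{detect}, the space $G_s$ contains an element $\tilde{u}_{i,j}$ of bidegree $(i,j)$ which equals $u_{i,j}$ modulo products. The $\tilde{u}_{i,j}$ and $z$ generate $A[z]$, and $z$ has size $1$. By (\ref{mult}), the space $G_n$ therefore contains all of $A[z]$ in size at most $n$.

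Lemma~\ref{contain} now shows that $I_r$ vanishes in size at most $g - 3r$. Since $y$ has size $3$, the ideal $I$ vanishes in size at most $g$. Together with Section~\ref{reduction} and Theorem~\ref{generation}, this proves the first statement.

It follows that no generator of size at most $g$ is a polynomial in the others. This covers $\psi$ when $g \geq 3$. For $g = 2$, the class $\psi$ is non-zero and is the only chosen generator in column $0$.
\end{proof}

Over the base $J$, the class $\kappa_a(\xi^b)$ is a non-zero multiple of $p_{b,2a+b}$ modulo $\psi$ whenever $a + b \geq 1$. So the bound in Corollary~\ref{cycles} is optimal, already for one line bundle.

\section{\bf Relations in levels below $2g/3$}

\noindent We now determine all relations in a band of full width. The geometric input is still Proposition~\ref{detect}. We combine it with a vanishing theorem for vector bundles on $\mathbb{P}^1$.

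Let $\tilde{\T}$ be the quotient of $P$ by the span of the elements $F^{\nu}(\alpha)$, where $\nu \geq 0$ and $\alpha$ lies in a column greater than $2g$. It is a representation of $\slt$, on which $y$ acts, and it surjects onto $\T(J)$. These are the relations of \cite{Yin12}, Section~3.4. Yin also sets $x_{i,j} = 0$ for $j > 2g - 2$, which has no effect in the levels considered here.

Let $n(i,j)$ be the number of monomials of bidegree $(i,j)$ in $y$ and the $x_{k,l}$ with $l \geq 1$. Put $n_j(q) = \sum_i n(i,j)q^i$.

\subsection{\it Theorem} \label{complete} --- {\it Let $S = \M_{g,1}$ and $j < 2g/3$. Then $\tilde{\T}^j \to \T^j(J)$ is an isomorphism, and over $\mathbb{C}$ this space injects into cohomology. Moreover,}
\[
\sum_i \dim \T_{(i,j)}(J)\,q^i = \frac{n_j(q) - q^{2g+2}\,n_j(q^{-1})}{1 - q^2}.
\]

\medskip
Thus for $i \leq g$, the primitive part of $\T_{(i,j)}(J)$ has dimension $n(i,j) - n(2g + 2 - i, j)$. The proof is given in Section~\ref{proofcomplete}.

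\subsection{} Let $U = \bigoplus_c U_c$ be a finite-dimensional space graded by columns, with an operator $N$ that raises the column by $2$. Put
\[
\Lambda_n(U) = \exp(N/z)\cdot\operatorname{span}\{z^r U_c : r + c \leq n\} \subset U[z, z^{-1}].
\]
The lattices $U[z]$ and $\Lambda_0(U)$ define a vector bundle $\V(U)$ on $\mathbb{P}^1$, and
\[
S_n(U) := H^0\big(\V(U)(n)\big) = U[z] \cap \Lambda_n(U).
\]
The functor $\V$ is exact and commutes with tensor products and symmetric powers. A line in column $c$ gives $\cO(-c)$. We say that $U$ has {\it type} $m$ if $\V(U)$ is a direct sum of copies of $\cO(-m)$. Types add under tensor products.

The transpose of $F_0$ is the derivation $N$ of $A$ given by
\begin{equation} \label{defN}
Nu_{i,j} = u_{i+2,j} - \frac{1}{2}\sum_{\substack{i' + i'' = i + 2 \\ j' + j'' = j}} \binom{i}{i' - 1}u_{i',j'}u_{i'',j''}.
\end{equation}
Here a symbol that is not one of the variables of $A$ is zero. We apply $\V$ to the levels $A^j$, and write $S_n^j = S_n(A^j)$. Multiplication of sections is multiplication in $A[z]$.

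\subsection{\it Lemma} \label{bundle} --- (i) {\it If $N^r \colon U_{m-r} \to U_{m+r}$ is an isomorphism for all $r \geq 0$, then $U$ has type $m$.}

(ii) {\it Give $B[t]$ the $\slt$-action in genus $n$. If $M$ is a bigraded quotient representation which vanishes in columns greater than $2n$, then the dual of $M^j$ is contained in $S_n^j$. In particular $G_n^j \subset S_n^j$.}

\begin{proof}
(i) The space $U$ is a representation of ${\rm SL}_2$ with $e = N$ and $h = c - m$ on $U_c$. We have $\Lambda_0(U) = z^{-m}\exp(e/z)z^{-h}\,U[z^{-1}]$, and
\[
\exp(e/z)z^{-h} = \begin{pmatrix} 1 & 0 \\ z & 1 \end{pmatrix}\begin{pmatrix} z^{-1} & 1 \\ -1 & 0 \end{pmatrix}.
\]
The first factor is an automorphism of $U[z]$, and the second is an automorphism of $U[z^{-1}]$.

(ii) The representation $M^j$ is finite-dimensional, so it integrates to ${\rm SL}_2$. In this group
\[
\exp(ze)\exp(-f/z)z^h = \begin{pmatrix} 0 & 1 \\ -1 & z^{-1} \end{pmatrix}.
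\]
Apply both sides to $v \in B^j$ in column $c$, and evaluate a functional $s \in A^j[z]$ which factors through $M^j$. We find that $z^{c-n}\langle \exp(-N/z)s, v \rangle$ is a polynomial in $z^{-1}$. This says that $s \in \Lambda_n(A^j)$.
\end{proof}

\subsection{} \label{types} Let $U^l$ be the quotient of $A^l$ by products. It has the $u_{i,l}$ as a basis, and $N$ maps $u_{i,l}$ to $u_{i+2,l}$. Hence $U^l$ has type $m_l = \lceil l/2 \rceil + 1$, the average of its columns. In particular $A^1 = U^1$ has type $2$.

Write $a = u_{1,1}$ and $b = u_{3,1}$, so that $Na = b$ and $Nb = 0$. By (\ref{defN}),
\[
Nu_{0,2} = u_{2,2} - a^2/2, \qquad Nu_{2,2} = u_{4,2} - ab, \qquad Nu_{4,2} = -3b^2.
\]
Thus $N^3u_{0,2} = -5b^2$, and $N$ maps $\langle u_{2,2}, a^2 \rangle$ isomorphically onto $\langle u_{4,2}, ab \rangle$. So the six-dimensional space $A^2$ has type $3$.

Put $d_1 = 2$ and $d_l = \lfloor 3l/2 \rfloor$ for $l \geq 2$. Then $d_l \geq l + 1 \geq m_l$.

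\subsection{\it Lemma} \label{blocks} --- {\it The map $G_{d_l}^l \to S_{d_l}(U^l)$ is surjective for all $l \geq 1$. Moreover $G_2^1 = S_2^1$ and $G_3^2 = S_3^2$.}

\begin{proof}
Put $n = d_l$. The map restricts functionals to $\bigoplus_i \Q[t]x_{i,l}$. So its rank is the dimension of the image $L$ of this space in $H^*(J_n^{\rm fr})$. By (\ref{induced}), $L$ is a representation of $\slt$.

For every admissible $(i,l)$ with $i \leq n$ we have $\gamma(i,l) \leq n$. Proposition~\ref{detect} then shows that $p_{i,l} \notin eL$. Hence $L$ has an irreducible summand of lowest weight $i - n$, which has dimension $n - i + 1$. All admissible $(i,l)$ satisfy $i \leq n + 1$, so
\[
\dim L \geq \sum_i (n - i + 1) = (n - m_l + 1)\dim U^l = \dim S_n(U^l).
\]
This proves surjectivity. The last statements follow because $A^1 = U^1$ and $\dim S_3(U^2) = 6 = \dim S_3^2$.
\end{proof}

\subsection{\it Proposition} \label{main} --- {\it If $n > 3j/2$, then $H^1\big(\V(A^j)(n - 1)\big) = 0$ and $G_n^j = S_n^j$.}

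\begin{proof}
Give $u_{i,l}$ the {\it excess} $\max(l - 2, 0)$, and filter $A$ by total excess. For $l \geq 3$, the quadratic terms of $Nu_{i,l}$ have smaller excess than $u_{i,l}$. The subalgebra $D$ generated by the variables of levels $1$ and $2$ is stable under $N$. So the filtration is $N$-stable, and the associated graded of $A^j$ is a direct sum of spaces
\[
D^c \otimes Z, \qquad Z = \bigotimes_{l \geq 3}\Sym^{k_l}U^l, \qquad c + \sum l\,k_l = j.
\]
The space $Z$ has type $\mu = \sum k_l m_l$. Since $d_l \leq 3l/2$ for $l \geq 3$, we have
\begin{equation} \label{ineq}
n - \mu \geq n - \sum k_l d_l \geq \lfloor 3c/2 \rfloor + 1 \geq \lceil 3c/2 \rceil.
\end{equation}

We claim that there is an exact sequence $0 \to R_1 \to R_0 \to D^c \to 0$, with $R_0$ of type $\lceil 3c/2 \rceil$ and $R_1$ of type $\lfloor 3c/2 \rfloor + 2$. Denote the elements $a^2, ab, b^2$ of $A^2$ by $\alpha_0, \alpha_1, \alpha_2$. We use the standard presentations of the even and odd parts of $\Q[a,b]$ over $\Q[\alpha_0, \alpha_1, \alpha_2]$.

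If $c = 2d$, take $R_0 = \Sym^d A^2$. The kernel is $(\alpha_0\alpha_2 - \alpha_1^2)\Sym^{d-2}A^2$. The quadric is killed by $N$ and lies in column $8$. So $R_1$ has type $8 + 3(d - 2) = 3d + 2$.

If $c = 2d + 1$, take $R_0 = A^1 \otimes \Sym^d A^2$. The kernel is
\[
\langle a \otimes \alpha_1 - b \otimes \alpha_0,\ a \otimes \alpha_2 - b \otimes \alpha_1 \rangle \otimes \Sym^{d-1}A^2.
\]
The two displayed elements lie in columns $5$ and $7$, and $N$ maps the first to the second. So they span a space of type $6$, and $R_1$ has type $3d + 3$. This proves the claim.

By (\ref{ineq}), both $\V(R_0 \otimes Z)(n - 1)$ and $\V(R_1 \otimes Z)(n)$ are sums of line bundles of degree at least $-1$. The first fact gives $H^1(\V(D^c \otimes Z)(n - 1)) = 0$, and hence the vanishing in the statement. The second shows that $S_n(R_0 \otimes Z) \to S_n(D^c \otimes Z)$ is surjective.

On $\mathbb{P}^1$, multiplication of sections of line bundles of non-negative degree is surjective. Therefore $S_n(R_0 \otimes Z)$ is spanned by products of elements of $S_2^1$, of $S_3^2$ and of the $S_{d_l}(U^l)$, with
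\[
n - \lceil 3c/2 \rceil - \sum k_l d_l \geq 0
\]
further factors equal to $1$ or $z$. By Lemma~\ref{blocks} and (\ref{mult}), the image of each such product is the leading term, for the excess filtration, of an element of $G_n^j$. So any element of $S_n^j$ can be reduced modulo $G_n^j$ to one of smaller excess. Induction gives $S_n^j = G_n^j$.
\end{proof}

\subsection{\it Proof of Theorem~\ref{complete}} \label{proofcomplete} --- Let $0 \leq r \leq j/2$ and $l = j - 2r$. We show that
\[
S_n^l \subset W_r^l \qquad \text{for } g - 3r \leq n \leq g.
\]
All these $n$ satisfy $n > 3l/2$. The case $n = g - 3r$ follows from Lemma~\ref{contain} and Proposition~\ref{main}.

Suppose the inclusion holds for some $n < g$. Let $f_n$ denote the transpose of the action of $f$ in genus $n$. By (\ref{induced}) we have $f_g - f_n = (g - n)z$. The space $W_r^l$ is stable under $f_g$, and $S_n^l = G_n^l$ is stable under $f_n$. Hence $zS_n^l \subset W_r^l$. The exact sequence
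\[
0 \to \cO(n - 1) \to \cO(n)^{\oplus 2} \to \cO(n + 1) \to 0
\]
and the vanishing in Proposition~\ref{main} give $S_{n+1}^l = S_n^l + zS_n^l$. This completes the induction.

The $y$-adic graded pieces of $\tilde{\T}^j$ are quotients of the spaces $(\tilde{\T}/y\tilde{\T})^{j-2r}$. By Lemma~\ref{bundle}~(ii), formula (\ref{count}) and Section~\ref{reduction}, we obtain
\[
\dim \tilde{\T}^j \leq \sum_r \dim S_g^{j-2r} \leq \dim (P/I)^j \leq \dim \T^j(J) \leq \dim \tilde{\T}^j.
\]
All these are equalities, which proves the first assertion. They also show that the $y$-adic graded pieces of $\T^j(J)$ are dual to the $S_g^{j-2r}$, compatibly with columns.

Finally, $H^1(\V(A^l)(g)) = 0$ for $l \leq j$. So the graded dimension of $S_g^l$ is a graded Euler characteristic, which is additive in $A^l$. A line in column $c$ contributes $(q^c - q^{2g+2-c})/(1 - q^2)$. Summing over the monomials of $A^{j-2r}$ and over $r$ gives the formula. \qed

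\subsection{\it Final remarks} --- Theorems~\ref{generation} and \ref{free} settle the generation problem for $\T(J)$. The statement one would like in place of Theorem~\ref{complete} is Yin's conjecture that $\tilde{\T} \to \T(J)$ is an isomorphism in every level. We have not proved it for $j \geq 2g/3$. In particular, in column $0$ our results do not go beyond the stable range.

The bound $2g/3$ comes from the type of $A^2$. In higher levels the group $H^1$ above need not vanish, and the dimension formula itself fails. For $g = 18$ and $(i,j) = (0,14)$ it would give $45 - 5 = 40$. The computations in \cite{Yin12}, Sections~3.9--3.11, give $\dim \mathcal{R}^7(\M_{18,1}) = 42$.

\end{document}
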